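\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{dflem}[thm]{Definition-Lemma}

\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\G{{\mathcal G}}
\def\B{{\mathcal B}}
\def\T{{\mathcal T}}
\def\hG{{\widehat{\mathcal G}}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\subjclass[2020]{14N20, 14E15, 14B05}
\title[Compactification without the building set condition]
{Compactification of an arrangement of subvarieties without the building set condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper studies the wonderful compactification of a collection of subvarieties that is not assumed to be a building set. For an arbitrary subset of an arrangement, we decide exactly when the compactification is nonsingular, describe its singularities when it is not, and find all orders in which it can be obtained by blowing up nonsingular centers.

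\medskip

Throughout, $k$ is an algebraically closed field of any characteristic, $Y$ is a nonsingular variety of dimension $n$ over $k$, and $\G=\{G_1,\dots,G_N\}$ is a collection of nonsingular closed subvarieties $G_i\subsetneq Y$. For a nonempty $A\subseteq[N]$, let $G_A$ be the scheme-theoretic intersection of the $G_i$ with $i\in A$. We call $\G$ \emph{clean} if every $G_A$ is nonsingular (it may be empty or disconnected). This means that $\G$ is a subset of an arrangement in the sense of L.~Li \cite{Li}. The connected components of the $G_A$ are then called the \emph{strata} of $\G$.

A clean collection is a \emph{building set} if, for each stratum $S$, the minimal members containing $S$ are transversal along $S$. Write $A(S)=\{i: G_i\supseteq S\}$. A stratum $S$ is \emph{indecomposable} if $A(S)$ has no partition into two nonempty sets $A',A''$ with $G_{A'}$ and $G_{A''}$ transversal along $S$. The indecomposable strata form a building set $\hG\supseteq\G$, and $\G$ is a building set exactly when $\G=\hG$ (Lemma \ref{hat}).

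\begin{df}
Put $Y^\circ=Y\setminus\bigcup G_i$. We write $Y_\G$ for the closure of $Y^\circ$ in $Y\times\prod_i Bl_{G_i}Y$, and $\pi:Y_\G\to Y$ for the projection. The \emph{boundary} of $Y_\G$ is $Y_\G\setminus Y^\circ$.
\end{df}

Thus $Y_\G$ is the blow-up of the product of the ideal sheaves $\I_i$ of the $G_i$. For clean $\G$ there is a natural birational morphism $\rho:Y_\hG\to Y_\G$.

The main theorem of \cite{Li} says that if $\G$ is a building set, then $Y_\G$ is nonsingular and its boundary is a simple normal crossing divisor. In that case $Y_\G$ is called a \emph{wonderful compactification}. The building set condition is not necessary, as the three coordinate axes of $\mathbb A^3$ show. The exact condition is the following one.

\begin{df}\label{secant}
Let $\G$ be clean, $S$ an indecomposable stratum and $y\in S$. A \emph{secant} at $(S,y)$ is a line in $\P(T_yY/T_yS)$ that meets $\P(T_yG_i/T_yS)$ for every $i\in A(S)$. We call $\G$ \emph{secant-free} if there is no secant at any $(S,y)$.
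\end{df}

If $S\in\G$, one of the subspaces to be met is empty. So building sets are secant-free. Our main theorem is proved in \S\ref{s:criterion}.

\begin{thm}\label{main}
For a clean collection $\G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $Y_\G$ is nonsingular and its boundary is a simple normal crossing divisor.
\item[(b)] $\rho:Y_\hG\to Y_\G$ is an isomorphism.
\item[(c)] $\G$ is secant-free.
\end{enumerate}
If no member of $\G$ is a divisor, they are also equivalent to:
\begin{enumerate}
\item[(d)] $Y_\G$ is nonsingular.
\end{enumerate}
\end{thm}

Deleting the divisors from $\G$ does not change $Y_\G$, so the theorem decides nonsingularity for every clean collection. It also shows that every nonsingular $Y_\G$ with $\G$ clean is the wonderful compactification of some building set.

The next theorem holds with no condition on secants. For a stratum $S$, put $S^\circ=S\setminus\bigcup_{i\notin A(S)}G_i$, and let $D_S$ be the closure of $\pi^{-1}(S^\circ)$.

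\begin{thm}\label{sing}
Let $\G$ be any clean collection.
\begin{enumerate}
\item[(i)] $Y_\G$ is normal and Cohen--Macaulay, and its singular locus has codimension at least $3$. The resolution $\rho$ is rational:
$$R\rho_*\O_{Y_\hG}=\O_{Y_\G},\qquad R\rho_*\omega_{Y_\hG}=\omega_{Y_\G}.$$
\item[(ii)] The scheme-theoretic fibers of $\pi$ and the $D_S$ are normal Cohen--Macaulay varieties. The components of the boundary are the $D_S$ for which every partition $A(S)=A_1\sqcup\dots\sqcup A_m$ satisfies
$$\textstyle\sum_j(c_j-1)\ge\codim S-1,$$
where $c_j$ is the codimension of $G_{A_j}$ along $S$.
\item[(iii)] Let $p\in Y_\G$, and discard the members of $\G$ that miss $\pi(p)$. In the notation of \S\ref{s:linear}, applied to the conormal spaces of the $G_i$ at $\pi(p)$,
$$\dim T_pY_\G=n-\dim H_{[N]}+\sum_{A\in\T(p)}\dim (H_A/H_{A^-}).$$
In particular this formula determines the singular locus.
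\end{enumerate}
\end{thm}

Without cleanness, $Y_\G$ can be non-normal, and it can be nonsingular without being a wonderful compactification (\S\ref{eg:unclean}). However, cleanness is forced as soon as the fibers are nonsingular too.

\begin{thm}\label{free}
Let $\G$ be any finite collection of nonsingular subvarieties of codimension at least $2$, with no assumption on how they meet. The following are equivalent.
\begin{enumerate}
\item[(a)] $Y_\G$ and all scheme-theoretic fibers of $\pi$ are nonsingular.
\item[(b)] $\G$ is clean and secant-free.
\item[(c)] $Y_\G$ is isomorphic over $Y$ to the wonderful compactification of a building set.
\end{enumerate}
\end{thm}

We do not classify the non-clean collections for which $Y_\G$ is nonsingular but some fiber is singular.

Two consequences of Theorem \ref{main} are worked out in \S4.
\begin{enumerate}
\item Even for linear subspaces, the poset of strata and their dimensions do not determine whether $Y_\G$ is nonsingular (\S\ref{eg:linear}).
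\item For a set of diagonals in a Cartesian power, being secant-free is a coloring property of the corresponding hypergraph (\S\ref{eg:diag}).
\end{enumerate}

We turn to the order of the blow-ups. Under a blow-up, the \emph{dominant transform} of a subvariety is its inverse image if it lies in the center, and its strict transform otherwise. Put $Y_0=Y$ and $Y_i=Bl_{\widetilde G_i}Y_{i-1}$, where $\widetilde G_i$ is the iterated dominant transform of $G_i$. Put $\G_i=\{G_1,\dots,G_i\}$. It is proved in \cite{Li} that condition (a) below implies (b) and (c). We prove both converses in \S3.

\begin{thm}\label{order}
Let $\G$ be a clean collection with no divisor among its members. The following are equivalent.
\begin{enumerate}
\item[(a)] Every $\G_i$ is a building set.
\item[(b)] Every $Y_{\G_i}$ is nonsingular.
\item[(c)] Every center $\widetilde G_i$ is nonsingular, and $Y_N\cong Y_\G$ over $Y$.
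\end{enumerate}
\end{thm}

\medskip

The closest earlier work is \cite{Li}, which unified constructions of Fulton--MacPherson \cite{FM}, De Concini--Procesi \cite{DP} and others. We use its two theorems and do not reprove them. Building sets and the collection $\hG$ go back to \cite{DP}. Recent developments such as \cite{Go,GGG} retain a building set hypothesis. Faber and Westra \cite{FW} study nonsingular blow-ups of monomial ideals, including products of ideals of coordinate subspaces.

For linear subspaces, the fibers of $\pi$ are the \emph{multiview varieties}. B.~Li \cite{BLi} described their points and computed their multidegrees, which are all $0$ or $1$. A theorem of Brion \cite{Br} then controls their singularities; see \cite{La} for a recent refinement. Bruns and Conca \cite[\S6]{BC} showed that multi-Rees algebras of linear ideals are normal and Cohen--Macaulay, and Conca and Tsakiris \cite{CT} found the associated primes of products of linear ideals. So, in the linear case, the normality, Cohen--Macaulayness and rationality in Theorem \ref{sing} are known or follow quickly from these works. Our contribution to these assertions is the passage to nonlinear arrangements, which rests on a formula of Conca and Herzog \cite{CH}.

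Lines meeting all centers of projection are familiar in multiview geometry. The multiview variety of non-collinear points of $\P^3$ is nonsingular \cite{THP}. For centers in general position, the multiview variety is compared with the blow-up in \cite{IMU,Ry}. To our knowledge, the criteria in Theorems \ref{main} and \ref{free}, the formula in Theorem \ref{sing}(iii) and the converses in Theorem \ref{order} are new.

In \S2.1 we treat subspace arrangements. In \S2.2 we show that they are the normal cones of the fibers of $\pi$, and prove Theorem \ref{sing}. Theorems \ref{main} and \ref{free} are proved in \S2.3 and \S2.4. Section 3 treats the order of blow-ups and Section 4 contains examples. The Appendix states the quoted results (\S5.1) and supplies the proofs postponed from \S2.1 (\S5.2).

\section{Collections of subvarieties and their compactifications}

Varieties are reduced and irreducible, and points are closed. Repeating a member of $\G$ does not change $Y_\G$, and in this section repetitions are allowed.

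\subsection{Subspace arrangement, tight set, secant}\label{s:linear}

Let $V$ be a vector space of dimension $n$, and let $W_1,\dots,W_N$ be nonzero subspaces of $V^*$. Put $W_A=\sum_{i\in A}W_i$. A nonempty set $A\subseteq[N]$ is \emph{closed} if it contains every $i$ with $W_i\subseteq W_A$. It is \emph{connected} if it has no partition into nonempty sets $A',A''$ with $W_{A'}\cap W_{A''}=0$. By induction, every $A$ is a disjoint union of connected sets $A_j$, its \emph{pieces}, with $W_A=\bigoplus W_{A_j}$. A connected subset of $A$ lies in one piece, and the pieces of a closed set are closed.

A \emph{secant} of $A$ is a two-dimensional subspace of $W_A^*$ whose image in $W_i^*$ has dimension at most $1$ for every $i\in A$. We shall produce secants as follows.

\begin{lem}\label{make}
Suppose that each $W_i$, $i\in A$, lies in one of the subspaces $U_1,\dots,U_m\subseteq W_A$. If there are hyperplanes $U_j'\subset U_j$ whose sum has codimension at least $2$ in $W_A$, then $A$ has a secant.
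\end{lem}

\begin{proof}
Take any two-dimensional subspace annihilating $\sum U'_j$.
\end{proof}

Let $\P_i$ be the projective space of hyperplanes in $W_i$. On $V^\circ=V\setminus\bigcup W_i^\perp$ define
$$\varphi(v)=(W_i\cap v^\perp)_i\in\textstyle\prod\P_i.$$
Let $F\subseteq\prod\P_i$ be the closure of the image of $\varphi$, and $M\subseteq V\times\prod \P_i$ the closure of its graph. So $M$ is the compactification attached to the subspaces $W_i^\perp\subset V$. We write $F_A,M_A,\varphi_A$ for the same objects built from $(W_i)_{i\in A}$. The projection $F\to F_A$ is surjective, and $\dim F_A\le\dim W_A-1$ for $A\neq\emptyset$.

Let $P_i\subset k[V]$ be the ideal generated by $W_i$, and write $P^a=\prod P_i^{a_i}$ for $a\in\mathbb N^N$. Then $M$ is the multi-Proj of $\bigoplus_aP^a$. Its scheme-theoretic fiber over $0$ is the multi-Proj of the domain $\bigoplus_a(P^a)_{|a|}$, which is $F$.

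For a point $p=(H_i)\in\prod\P_i$, put
$$H_A=\textstyle\sum_{i\in A}H_i,\qquad L_p=H_{[N]}^\perp\subseteq V.$$
We call $A$ \emph{tight} at $p$ if $\dim W_A/H_A=1$. In this case we put
$$t(A)=\{i\in A: W_i\not\subseteq H_A\}\neq\emptyset,\qquad A^-=A\setminus t(A).$$

Part (i) of the next lemma is due to B.~Li \cite{BLi}.

\begin{lem}\label{points}
\begin{enumerate}
\item[(i)] $p\in F$ if and only if $H_A\ne W_A$ for every nonempty $A$.
\item[(ii)] $(v,p)\in M$ if and only if $p\in F$ and $v\in L_p$.
\item[(iii)] A nonempty set $A$ has no secant if and only if it is tight at every point of $F$.
\end{enumerate}
\end{lem}

\begin{dflem}\label{tops}
Let $p\in F$. For each $i$, there is a largest tight set $A$ with $i\in t(A)$. Let $\T(p)$ be the collection of sets obtained in this way. Each $A\in\T(p)$ is the set attached to every $i\in t(A)$, and the sets $t(A)$, $A\in\T(p)$, partition $[N]$.
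\end{dflem}

\begin{prop}\label{TF}
For $p\in F$ we have $\dim T_pF=\sum_{A\in\T(p)}\dim(H_A/H_{A^-})$.
\end{prop}

These three statements are proved in Appendix \S5.2. At a general point they give the following version of Lov\'asz's description of the Dilworth truncation \cite{Lo}.

\begin{lem}\label{general}
Let $v\in V$ be general and $p=\varphi(v)$. Then $\dim H_A=\dim F_A$ for all $A$, and $t(A)=A$ for all tight $A$. The collection $\T(p)=\{A_1,\dots,A_m\}$ is a partition of $[N]$, and
$$F=\textstyle\prod_j F_{A_j},\qquad \dim F=\sum_j(\dim W_{A_j}-1).$$
No partition of $[N]$ gives a smaller value of this sum.
\end{lem}

\begin{proof}
By Lemma \ref{points}(ii), the fiber of $M_A\to F_A$ over the general point $\varphi_A(v)$ is $H_A^\perp$. Hence $\dim H_A=\dim F_A$. Since $v^\perp$ contains $H_A$ and contains no $W_i$, we have $t(A)=A$ for tight $A$. So $\T(p)$ is a partition. As $F$ is nonsingular at $p$, Proposition \ref{TF} gives its dimension. The other assertions follow from the inclusion $F\subseteq\prod F_{B_j}$, valid for every partition $\{B_j\}$, and from $\dim F_{B_j}\le \dim W_{B_j}-1$.
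\end{proof}

\begin{prop}\label{key}
Suppose that $\dim W_i\ge2$ for all $i$ and that $M$ is nonsingular. Then no closed connected set $A$ has a secant.
\end{prop}

\begin{proof}
As $A$ is closed, $M$ and $M_A$ agree over a neighborhood of a general point of $W_A^\perp$. Translations by $W_A^\perp$ preserve $M_A$, so $M_A$ is nonsingular along $\{0\}\times F_A$. We may thus assume that $A=[N]$ and that $M$ is nonsingular along $\{0\}\times F$. The tangent space of $M$ at $(0,p)$ contains $L_p\oplus T_pF$. Therefore
\begin{equation}\label{ineq}
\dim H_{[N]}\ge\dim F\qquad\text{for all }p\in F.
\end{equation}

Let $A_1,\dots,A_m$ be the partition of Lemma \ref{general}, and suppose $m\ge2$. Since $[N]$ is connected, there is a nontrivial relation $\sum w_j=0$ with $w_j\in W_{A_j}$. Since $\dim W_{A_j}\ge2$, we can choose hyperplanes $U'_j\subset W_{A_j}$ with $w_j\in U'_j$. The map $M_{A_j}\to V$ is surjective, so Lemma \ref{points}(ii) gives a point $p_j\in F_{A_j}$ with $H_{A_j}\subseteq U'_j$. At $p=(p_j)\in\prod F_{A_j}=F$ we get
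$$\dim H_{[N]}\le\dim\textstyle\sum U'_j<\sum\dim U'_j=\dim F,$$
contrary to \eqref{ineq}.

Hence $m=1$ and $\dim F=\dim W_{[N]}-1$. By \eqref{ineq} and Lemma \ref{points}(i), the set $[N]$ is tight at every point. Lemma \ref{points}(iii) finishes the proof.
\end{proof}

\subsection{The normal cone of a fiber}\label{s:cone}

When we work at a point $y\in Y$, we discard the members of $\G$ that miss $y$. We then use the notation of \S\ref{s:linear} with $V=T_yY$ and with $W_i$ the conormal space of $G_i$ at $y$.

If $\G$ is clean, then $W_A$ is the conormal space of $G_A$. Moreover $G_i$ contains the component of $G_A$ through $y$ if and only if $W_i\subseteq W_A$. So $S\mapsto A(S)$ is a bijection from the strata through $y$ to the closed sets. The indecomposable strata correspond to the connected closed sets. Since $W_{A(S)}^*=T_yY/T_yS$, the secants at $(S,y)$ are the secants of $A(S)$.

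\begin{lem}[cf.\ \cite{DP}]\label{hat}
If $\G$ is clean, then $\hG$ is a building set that contains $\G$ and has the same strata. Moreover $\G$ is a building set if and only if $\G=\hG$.
\end{lem}

\begin{proof}
The set $A(G_i)$ is connected, since $W_i$ contains all its subspaces. So $\G\subseteq\hG$. An intersection of strata is locally of the form $G_A$, so $\hG$ is clean with the same strata. Let $S$ be a stratum and work at $y\in S$. The maximal closed connected subsets of $A(S)$ are its pieces. Hence the minimal members of $\hG$ containing $S$ are transversal at $y$.

Now let $\G$ be a building set and $S\in\hG$. The conormal spaces of the minimal members of $\G$ containing $S$ form a direct sum, and each $W_i$ with $i\in A(S)$ lies in a summand. By connectedness there is only one summand, so $S\in\G$.
\end{proof}

Let $\m$ be the maximal ideal of $\O_{Y,y}$, let $I_i\subseteq\m$ be the ideal of $G_i$, and put $I^a=\prod I_i^{a_i}$. Whether or not $\G$ is clean, taking classes in $\m^{|a|+j}/\m^{|a|+j+1}$ defines a surjection of algebras
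$$\theta:\ \bigoplus_{a,j}\m^jI^a/\m^{j+1}I^a\longrightarrow\bigoplus_aP^a .$$
Since $Y_\G$ is the multi-Proj of $\bigoplus_a\I^a$, the multi-Proj of the source of $\theta$ is the normal cone $C_y$ of $\pi^{-1}(y)$ in $Y_\G$. We obtain closed embeddings
\begin{equation}\label{embed}
M\subseteq C_y,\qquad F\subseteq\pi^{-1}(y).
\end{equation}

\emph{For the rest of \S\ref{s:cone} and in \S\ref{s:criterion}, $\G$ is clean.}

\begin{prop}\label{cone}
The map $\theta$ is an isomorphism. Hence $C_y=M$ and $\pi^{-1}(y)=F$ as schemes.
\end{prop}

\begin{proof}
Put $I_A=\sum_{i\in A}I_i$, $P_A=\sum_{i\in A}P_i$ and $a(A)=\sum_{i\in A}a_i$. By cleanness, $I_A$ is generated by part of a regular system of parameters. So the $\m$-adic initial forms of elements of $I_A^{d}$ lie in $P_A^{d}$. As $I^a\subseteq I_A^{a(A)}$, the initial forms of elements of $I^a$ lie in $\bigcap_AP_A^{a(A)}$. This ideal equals $P^a$ by Theorem \ref{qCH}. Therefore
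$$I^a\cap\m^{|a|+j}\subseteq\m^jI^a+(I^a\cap\m^{|a|+j+1})\qquad(j\ge0).$$
Iterating and applying Krull's intersection theorem, we get $I^a\cap\m^{|a|+j}=\m^jI^a$ for all $j$. This says that $\theta$ is injective.
\end{proof}

We shall often use the following description of the charts of $Bl_{G_i}Y$. Let $p=(H_i)\in F$, and let $x,h\in I_i$ satisfy $dx\notin H_i$ and $dh\in H_i$. Then
\begin{equation}\label{chart}
I_i\O_{Y_\G,p}=(x),\qquad h\in\m_p\,x .
\end{equation}

\begin{prop}\label{tangent}
For $p\in F$, the differential of $\pi$ gives an exact sequence
$$0\to T_pF\to T_pY_\G\to L_p\to0.$$
\end{prop}

\begin{proof}
The kernel of $d\pi$ is $T_pF$ by Proposition \ref{cone}. In \eqref{chart} we have $h\in\m_p^2$, so the image of $d\pi$ lies in $L_p$.

Let $0\ne v\in L_p$. The collection $\G'=\G\cup\{\{y\}\}$ is clean. By Lemma \ref{points}(i), the pair $(p,v^\perp)$ is a point of $Y_{\G'}$ over $y$. Lift it to a point $q$ of $Y'=Y_{\widehat{\G'}}$. The fiber of $Y'$ over $y$ is a Cartier divisor, and it is a variety by Proposition \ref{cone}. So it is a component of the boundary. By Theorem \ref{qLi}, both $Y'$ and this fiber are nonsingular. Thus $T_qY'\to V$ has rank $1$. Its image is annihilated by $v^\perp$, by the first paragraph, and so equals $kv$. Since this map factors through $T_pY_\G$, the vector $v$ is in the image of $d\pi$.
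\end{proof}

Let $Z\subsetneq Y$ be a nonsingular subvariety such that $\G\cup\{Z\}$ is clean, for example a stratum. Define $A(Z)$, $Z^\circ$ and $D_Z$ as for strata. Let $\G|_Z$ be the collection of components of the $G_i\cap Z$ with $i\notin A(Z)$. It is a clean collection in $Z$. Put
$$\mathcal F_Z=Z\times_YY_{\{G_i:\,i\in A(Z)\}}.$$
For a related statement about building sets, see \cite[\S3]{GGG}.

\begin{prop}\label{DZ}
The morphism $\mathcal F_Z\to Z$ is flat, and $D_Z=\mathcal F_Z\times_ZZ_{\G|_Z}$. This is a normal Cohen--Macaulay variety. Its dimension is $\dim Z+\dim F_{A(Z)}$, where $F_{A(Z)}$ is computed at any point of $Z$.
\end{prop}

\begin{proof}
For $a$ supported in $A(Z)$, consider the map
$$\I^a/\I_Z\I^a\to\I_Z^{|a|}/\I_Z^{|a|+1}$$
of coherent sheaves on $Z$. It is injective on the fiber at every point, by Proposition \ref{cone}. Its target is locally free, so its source is locally free too. Hence $\mathcal F_Z\to Z$ is flat. The fibers are the varieties $F_{A(Z)}$, which are normal and Cohen--Macaulay by Theorem \ref{qBr}.

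We next show that the compactification of any clean collection is normal and Cohen--Macaulay. Let $\overline M$ be the closure of $M$ in $\P(V\oplus k)\times\prod\P_i$. It is the variety $F$ attached to the subspaces $(V\oplus k)^*,W_1,\dots,W_N$ of $(V\oplus k)^*$. So $M$ is normal and Cohen--Macaulay by Theorem \ref{qBr}. For $R=\O_{Y_\G,p}$, Proposition \ref{cone} shows that $\gr_{\m R}R$ is a localization of an affine coordinate ring of $M$. It is thus a normal Cohen--Macaulay domain, and the same follows for $R$ \cite[\S4.5]{BH}.

This applies to $Z_{\G|_Z}$. So $\mathcal F_Z\times_ZZ_{\G|_Z}$ is flat and proper over a normal Cohen--Macaulay variety, and its fibers are normal Cohen--Macaulay varieties. It is therefore such a variety itself. It is closed in $Y\times\prod Bl_{G_i}Y$ and agrees with $\pi^{-1}(Z^\circ)$ over $Z^\circ$. Hence it equals $D_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
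Part (iii) follows from Propositions \ref{TF} and \ref{tangent}.

(ii) The first assertion follows from Propositions \ref{cone} and \ref{DZ} and Theorem \ref{qBr}. The boundary is the union of the $D_S$, and it is the support of a Cartier divisor. So its components are the $D_S$ of dimension $n-1$, that is, those with $\dim F_{A(S)}=\codim S-1$. Lemma \ref{general} turns this into the stated condition.

(i) Normality and Cohen--Macaulayness were shown in the proof of Proposition \ref{DZ}.

By Lemma \ref{general} and Proposition \ref{tangent}, $Y_\G$ is nonsingular at a general point of each fiber of $\pi$. Suppose that its singular locus has a component $\Sigma$ of codimension $2$. By Zariski's main theorem, the fibers of $\rho$ over $\Sigma$ have positive dimension. So $\rho^{-1}(\Sigma)$ contains a divisor, which must be a boundary component of $Y_\hG$. By (ii), this component contains a whole fiber of $Y_\hG\to Y$. Then $\Sigma$ contains a whole fiber of $\pi$, a contradiction.

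For rationality, put $\O(a)=\I^a\O_{Y_\G}$. We claim that
\begin{equation}\label{vanish}
R^q\pi_*\O(a)=0\qquad(q>0,\ a\in\mathbb N^N).
\end{equation}
Let $\mathcal J$ be the ideal sheaf of $\pi^{-1}(y)$. By the theorem on formal functions, it suffices to show that $H^q(F,\O(a)\otimes\mathcal J^j/\mathcal J^{j+1})=0$ for all $j$. By Proposition \ref{cone}, the direct sum of these groups is $H^q(M,\O(a))$. Now $M$ is the nonvanishing locus in $\overline M$ of a section of $\O(1,0,\dots,0)$. Hence
$$H^q(M,\O(a))=\varinjlim_d H^q(\overline M,\O(d,a))=0$$
by Theorem \ref{qBr}. This proves \eqref{vanish}.

We may assume that $Y$ is affine, so that $\mathcal L=\O(1,\dots,1)$ is ample. For $q>0$ and $d\gg0$, the Leray spectral sequence and \eqref{vanish} for $\hG$ give
$$H^0(Y_\G,R^q\rho_*\O\otimes\mathcal L^d)=H^q(Y_\hG,\rho^*\mathcal L^d)=0.$$
So $R^q\rho_*\O=0$ for $q>0$. By normality, $\rho_*\O=\O$. The assertion about $\omega$ follows by Grothendieck duality, since $Y_\G$ is Cohen--Macaulay.
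\end{proof}

\subsection{The criterion of nonsingularity}\label{s:criterion}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (b)$\Rightarrow$(a) is Theorem \ref{qLi}, and (a)$\Rightarrow$(d) is trivial.

(c)$\Rightarrow$(b). Let $S\in\hG$, let $p$ lie over $y\in S$, and put $K=I_S\O_{Y_\G,p}$. The space $K/\m_pK$ is a quotient of $I_S/\m I_S=W_{A(S)}$. By \eqref{chart}, it is even a quotient of $W_{A(S)}/H_{A(S)}$. The latter has dimension $1$ by Lemma \ref{points}(iii). So $K$ is principal. Thus $\I_S\O_{Y_\G}$ is invertible for every $S\in\hG$, and the universal property of blowing up gives an inverse of $\rho$.

(d)$\Rightarrow$(c), when no member is a divisor. Fix $y\in Y$. Apply Proposition \ref{tangent} to $\G$ and also to the subspaces $W_i^\perp\subset V$. For all $p\in F$ it gives
$$\dim T_{(0,p)}M=\dim T_pY_\G=n.$$
The singular locus of $M$ is closed, is stable under scaling of $V$, and misses $\{0\}\times F$. So it is empty, and Proposition \ref{key} applies.

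(a)$\Rightarrow$(c), in general. Let $\G'$ consist of the members of codimension at least $2$. Then $Y_{\G'}=Y_\G$, so $\G'$ is secant-free by the previous step. Let $S\in\hG$ have codimension at least $2$. It suffices to show that $S\in\widehat{\G'}$, because a secant of $\G$ along $S$ is then a secant of $\G'$.

Work at a point $y\in S^\circ$, so that $A(S)=[N]$. Take $v$, $p$ and $A_1,\dots,A_m$ as in Lemma \ref{general}. Choose $i_j\in A_j$ and $x_j\in I_{i_j}$ with $dx_j(v)\ne0$. Then $x_j$ defines $\pi^{-1}(G_{i_j})$ near $p$. Its differential at $p$ is nonzero by Proposition \ref{tangent}, since $v\in L_p$. So $x_j$ is a local equation of a single boundary component $D_{S_j}$, where $y\in S_j\subseteq G_{i_j}$.

As $D_{S_j}$ is a divisor, Proposition \ref{DZ} and Lemma \ref{general} show that $A(S_j)$ is tight at $p$. It contains $i_j$, so $A(S_j)\subseteq A_j$. The components $D_{S_j}$ are therefore distinct. Since they cross normally, the $dx_j$ are linearly independent modulo $H_{[N]}$. Hence
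$$m\le\dim W_{[N]}-\dim H_{[N]}=\dim W_{[N]}-\textstyle\sum_j(\dim W_{A_j}-1).$$
So the sum of the $W_{A_j}$ is direct. As $[N]$ is connected, $m=1$ and $\dim F=\dim W_{[N]}-1>0$.

Let $A'$ index the members of $\G'$ through $y$. Then $F_{A'}\cong F$. By the dimension formula in Lemma \ref{general}, the set $A'$ is connected and $W_{A'}=W_{[N]}$. This means that $S\in\widehat{\G'}$.
\end{proof}

\subsection{Collections not assumed to be clean}

\begin{proof}[Proof of Theorem \ref{free}]
The implication (b)$\Rightarrow$(c) follows from Theorem \ref{main}. For (c)$\Rightarrow$(a), apply Theorem \ref{qLi} and Proposition \ref{tangent} to the building set. The fibers $L_p$ of $M\to F$ have dimension at least $n-\dim F$. So $\dim T_pF=n-\dim L_p\le\dim F$, and $F$ is nonsingular.

Assume (a). By Theorem \ref{main}, it suffices to prove that $\G$ is clean. Fix $y\in Y$. The tangent space of $G_A$ at $y$ is $W_A^\perp$, so we must show that
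\begin{equation}\label{codim}
\dim_yG_A\ge n-\dim W_A .
\end{equation}
Enlarging $A$ without changing $W_A$, we may assume that $A$ is closed. Codimension is subadditive for intersections in a nonsingular variety, so we may replace $A$ by one of its pieces. Thus let $A$ be closed and connected, and put $r=\dim W_A$.

\emph{Step 1: the normal cone.} The fiber $\pi^{-1}(y)$ is nonsingular, and it is connected by Zariski's main theorem. So $C_y$ is a vector bundle over it, and is a nonsingular variety of dimension $n$. The inclusions \eqref{embed} are therefore equalities. By Proposition \ref{key}, $A$ has no secant.

By Theorem \ref{main} for the subspaces $W_i^\perp$, the map $M\to V$ factors through the blow-up of $V$ along $W_A^\perp$. Let $D\subset M$ be the strict transform of the exceptional divisor. The elements of $W_A$ vanish on $D$. The Jacobian determinant of $M\to V$ vanishes on $D$ to order exactly $r-1$.

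Since $D$ is closed and stable under scaling, it contains a point $(0,p)$. Put $R=\O_{Y_\G,p}$ and $J=\m R$. For $0\ne f\in R$, let $\nu(f)\ge 0$ be the order along $D$ of the initial form of $f$ in the domain $\gr_JR$. Then $\nu(fg)=\nu(f)+\nu(g)$.

\emph{Step 2: the Jacobian.} Let $\delta\in R$ be the Jacobian determinant of $\pi$. Choose regular parameters $(u,z)$ of $R$ with $J=(z)$, and regular parameters of $Y$ at $y$. As a power series,
$$\pi(u,z)=\ell(u)z+(\text{terms of order at least $2$ in }z),$$
where $(u,z)\mapsto\ell(u)z$ is the map $M\to V$. In the Jacobian matrix, the $\dim F$ columns $\partial\pi/\partial u_\alpha$ have entries in $J$. So $\delta\in J^{\dim F}$, and its class in degree $\dim F$ is the Jacobian determinant of $M\to V$. This class is nonzero because $M\to V$ is birational. Hence $\nu(\delta)=r-1$.

\emph{Step 3: the divisors.} For $i\in A$, choose $x_i\in I_i$ with $dx_i\notin H_i$. It generates $I_iR$, and its initial form is $dx_i\in W_A$. So some prime factor $g$ of $x_i$ in $R$ has $\nu(g)\ge1$. Choose one such factor for each $i$. Let $g_1,\dots,g_m$ be the distinct primes chosen, up to units, and let $A=B_1\sqcup\dots\sqcup B_m$ be the resulting partition.

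Let $Z_j\subset Y$ be the image of the prime divisor defined by $g_j$, and put $c_j=\codim Z_j$. Since $y\in Z_j\subseteq G_{B_j}$, we have $c_j\ge\dim W_{B_j}$. Along this divisor $d\pi$ has rank at most $n-c_j+1$, so $g_j^{c_j-1}$ divides $\delta$. By Step 2,
\begin{equation}\label{jac}
\textstyle\sum_j(\dim W_{B_j}-1)\le\sum_j(c_j-1)\le r-1 .
\end{equation}

Suppose $m\ge2$. As $A$ is connected, there is a nontrivial relation $\sum w_j=0$ with $w_j\in W_{B_j}$. Choose hyperplanes of the $W_{B_j}$ containing the $w_j$. By \eqref{jac}, their sum has dimension at most $r-2$. Lemma \ref{make} then gives a secant of $A$, contrary to Step 1. So $m=1$. Now $y\in Z_1\subseteq G_A$ and $c_1\le r$, which proves \eqref{codim}.
\end{proof}

\section{Order of blow-ups}

This section proves Theorem \ref{order}. We first identify the centers.

\begin{lem}\label{dominant}
Let $\G$ be clean and suppose that $\G_1,\dots,\G_{i-1}$ are building sets. Then $Y_{i-1}=Y_{\G_{i-1}}$, and $\widetilde G_i$ is the subvariety $D_{G_i}\subset Y_{\G_{i-1}}$ of Proposition \ref{DZ}.
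\end{lem}

\begin{proof}
By Theorem \ref{qLi}, we have $Y_j=Y_{\G_j}$ for $j<i$, and the first $i-1$ centers are nonsingular. Write $D^{(j)}$ for $D_{G_i}\subset Y_j$, so that $D^{(0)}=G_i$. Each $D^{(j)}$ is a variety. Over a dense open subset of $G_i$, it is the full inverse image of $D^{(j-1)}$.

If $D^{(j-1)}$ lies in the $j$-th center, its inverse image is a projective bundle over it, and so equals $D^{(j)}$. Otherwise its strict transform shares a nonempty open subset with $D^{(j)}$, and so equals $D^{(j)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
By Theorem \ref{qLi}, (a) implies (b) and (c). Suppose that (a) fails. Let $i$ be minimal such that $\G_i$ is not a building set, and put $\B=\G_{i-1}$ and $G=G_i$.

By Lemma \ref{hat}, $\G_i$ has an indecomposable stratum $S\notin\G_i$. Choose such an $S$ maximal under inclusion. We have $S\subset G$, since otherwise $S\in\widehat\B=\B$. Let $y$ be a general point of $S$, and let $U$ be the conormal space of $G$ at $y$. Let $B_1,\dots,B_m$ be the minimal members of $\B$ through $y$, with conormal spaces $U_1,\dots,U_m$. Their sum $Q=\bigoplus U_j$ is direct. The conormal space of every member of $\B$ through $y$ lies in some $U_j$.

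Let $W$ be the conormal space of $S$. The family $U,U_1,\dots,U_m$ is connected and spans $W$, and none of its members equals $W$. If $U\subseteq U_j$ for some $j$, connectedness would give $m=1$ and $U_1=W$. Hence
\begin{equation}\label{notin}
U\not\subseteq U_j\ \text{ for all }j,\qquad J:=\{j:U_j\not\subseteq U\}\neq\emptyset .
\end{equation}

\medskip\noindent\emph{Condition (b) fails.} Choose a hyperplane $Q'\subset Q$ containing $U\cap Q$, and hyperplanes $U_j'\subset U_j$ contained in $Q'$.

If $U\not\subseteq Q$, choose a hyperplane $U'\subset U$ containing $U\cap Q$. Then $U'+Q'$ has codimension $2$ in $W$.

If $U\subseteq Q$, then $U\subseteq Q'$ and $m\ge2$. So $\sum U_j'$ lies in a hyperplane $Q''$ of $Q'$. Choose a hyperplane $U'\subset U$ contained in $Q''$.

In both cases $U'+\sum U_j'$ has codimension at least $2$ in $W$. By Lemma \ref{make} and Theorem \ref{main}, $Y_{\G_i}$ is singular.

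\medskip\noindent\emph{Condition (c) fails.} Suppose that it holds. By Lemma \ref{dominant} and Proposition \ref{DZ}, $Y_i$ is the blow-up of $Y_\B$ along the nonsingular subvariety
$$Z=\mathcal F_G\times_GG_{\B|_G}.$$
Let $F$ and $\overline F$ be the fibers over $y$ of $Y_\B$ and $G_{\B|_G}$, and put $F'=Z\cap F$. Since $\mathcal F_G\to G$ is flat and surjective, $G_{\B|_G}$ is nonsingular and
\begin{equation}\label{dims}
\dim Z-\dim F'=\dim G-\dim\overline F .
\end{equation}
The conormal spaces of $\B|_G$ at $y$ are the nonzero images in $V^*/U$ of those of $\B$. We distinguish two cases.

\emph{Case 1: $F'=F$.} As the $U_j$ are independent, every choice of hyperplanes $U'_j\subset U_j$ occurs at a point of $F$. The choices for $j\in J$ are recorded by the image of that point in $\overline F$. So
$$\dim\overline F\ge\textstyle\sum_{j\in J}(\dim U_j-1).$$
By connectedness, there is a nonzero $u=\sum_{j\in J}u_j\in U$ with $u_j\in U_j$. Choose $p\in F$ with $u_j\in U_j'$ for all $j\in J$. Let $\bar p$ be its image in $\overline F$.

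By Lemma \ref{points}(i), the hyperplane that $p$ selects in a conormal space contained in $U_j$ lies in $U'_j$. So the hyperplanes of $\bar p$ span the image of $\bigoplus_{j\in J}U_j'$ in $V^*/U$. Since $u$ maps to zero, this image has dimension less than $\dim\overline F$. By Proposition \ref{tangent}, $G_{\B|_G}$ is singular at $\bar p$, a contradiction.

\emph{Case 2: $F'\ne F$.} The fiber of $Y_i$ over $y$ is the image of a fiber of $Y_N\cong Y_\G$, so it is irreducible. It contains $F\setminus F'$ as a nonempty open subset. The complement is a projective bundle over $F'$ with fibers of dimension $n-\dim Z-1$, and it must have dimension less than $\dim F$. With \eqref{dims}, this gives
$$n-\dim F\le\dim G-\dim\overline F.$$
Let $v\in U^\perp=T_yG$ be general, and put $K=\bigoplus_j(U_j\cap v^\perp)$. Then $\dim K=\dim Q-|J|$. Lemma \ref{general} for $\B$ gives $\dim F\le\dim Q-m$. The same lemma for $\B|_G$ gives $\dim\overline F\ge\dim\big((U+K)/U\big)$. Combining these,
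$$\dim Q-|J|\le\dim(U+K)\le\dim U+\dim\overline F\le\dim F\le\dim Q-m .$$
So $J=\{1,\dots,m\}$ and $U\subseteq K$. This holds for general $v\in U^\perp$, and therefore $U=\bigoplus_j(U\cap U_j)$.

By \eqref{notin} we have $m\ge2$, and we may assume $U\cap U_1\ne0$. The component $S'$ of $G\cap B_1$ through $y$ is then an indecomposable stratum of $\G_i$. Its conormal space is
$$U+U_1=U_1\oplus\textstyle\bigoplus_{j\ge2}(U\cap U_j).$$
This space differs from $U$ and lies in no $U_j$, so $S'\notin\G_i$. It does not contain $U_2$, so $S'\supsetneq S$. This contradicts the maximality of $S$.
\end{proof}

\medskip\noindent\textbf{Remark:} The isomorphism $Y_N\cong Y_\G$ was used only to know that the fibers of $Y_N\to Y$ are irreducible. It can be replaced in (c) by this weaker condition.

\section{Examples}

\subsection{Subspace arrangements}\label{eg:linear}

Let $\G$ consist of two lines through the origin of $\mathbb A^3$. The origin is an indecomposable stratum and carries a secant. For the ideals $(t,x)$ and $(t,y)$, one chart of $Y_\G$ is the hypersurface $xu=yv$, where $u=t/x$ and $v=t/y$. So the codimension $3$ in Theorem \ref{sing}(i) cannot be improved. For three or more lines through the origin, $Y_\G$ is nonsingular if and only if they are not all coplanar.

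Now take five pairwise disjoint lines in $\P^3$, and let $\G$ consist of the corresponding planes in $\mathbb A^4$. The strata are the five planes and the origin, and all are indecomposable. By Theorem \ref{main}, $Y_\G$ is nonsingular if and only if no line meets all five lines. This holds for five general lines, because the Grassmannian of lines has dimension $4$. It fails for five lines of one ruling of a nonsingular quadric. The two collections have the same poset of strata, with the same dimensions.

\subsection{Configuration spaces}\label{eg:diag}

Let $X$ be a nonsingular variety of positive dimension and $Y=X^r$. Let $\mathcal H$ be a family of subsets of $[r]$ of size at least $2$, called edges. Let $\G$ consist of the diagonals $\Delta_I$ with $I\in\mathcal H$. This collection is clean. A polydiagonal with two or more nontrivial blocks is decomposable, so every member of $\hG$ is a diagonal $\Delta_J$.

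\begin{prop}
The variety $Y_\G$ is nonsingular with simple normal crossing boundary if and only if the following holds: for every $\Delta_J\in\hG$ and every coloring of $J$ that uses exactly three colors, some edge $I\subseteq J$ contains all three colors.
\end{prop}

\begin{proof}
The normal space of $\Delta_J$ at a point is $T^J/T$, where $T$ is a tangent space of $X$. A secant is a plane $\Lambda\subseteq T^J/T$ such that $\Lambda_I=\ker(\Lambda\to T^I/T)$ is nonzero for all edges $I\subseteq J$.

Suppose that a coloring has no three-colored edge. Fix a line in $T$. The maps from $J$ to this line that are constant on each color class, taken modulo constants, form a secant.

Conversely, let $\Lambda$ be a secant. Since $\bigcap\Lambda_I=0$, some edge $I_0$ has $\Lambda_{I_0}=k\lambda$ of dimension $1$. Complete $\lambda$ to a basis $\lambda,\mu$ of $\Lambda$, and choose representatives that vanish at a fixed vertex of $I_0$. Give a vertex $a$ the color $1$ if $\lambda_a=\mu_a=0$, the color $2$ if $\lambda_a=0\ne\mu_a$, and the color $3$ if $\lambda_a\ne0$. All three colors occur. If an edge $I$ contains the colors $1$ and $2$, then $\Lambda_I=k\lambda$. So $\lambda$ vanishes on $I$, and $I$ misses the color $3$. Now apply Theorem \ref{main}.
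\end{proof}

For example, let $\mathcal H$ consist of all subsets of a fixed size $s$, with $r\geq 3$. The condition holds for every $s\ge3$ and fails for $s=2$. It also holds if $\mathcal H$ consists of all pairs and all triples. In that case $\hG$ is the set of all diagonals, and $Y_\G$ is the Fulton--MacPherson space $X[r]$.

\subsection{Collections that are not clean}\label{eg:unclean}

In $\mathbb A^4$ with coordinates $x_1,x_2,w,z$, let $\G$ consist of the origin and the surfaces with ideals $(x_1,w)$ and $(x_2,w-z^2)$. The surfaces meet in a nonreduced point. After the origin is blown up, their strict transforms meet in a single point. There they have ideals $(x_1/z,\,w/z)$ and $(x_2/z,\,w/z-z)$, so they are transversal. Hence $Y_\G$ is nonsingular although $\G$ is not clean. The condition on the fibers in Theorem \ref{free}(a) therefore cannot be dropped.

Next take five general planes $t=C_iw$ in $\mathbb A^4$, where $t=(t_1,t_2)$, $w=(w_1,w_2)$ and the $C_i$ are $2\times2$ matrices. By \S\ref{eg:linear} and Theorem \ref{main}(b), their compactification agrees with $Bl_0\mathbb A^4$ near a general point of the exceptional divisor. Let $\G$ consist of their inverse images under the flat map $(t,z)\mapsto(t,z_1^2,z_2^2)$. These are nonsingular surfaces. Blowing up commutes with flat base change. So $Y_\G$ is somewhere locally isomorphic to
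$$\{z_2^2=uz_1^2\}\times\mathbb A^2$$
at a point with $z_1=z_2=0$. Thus $Y_\G$ is not normal, and Theorem \ref{sing} needs cleanness.

\section{Appendix}

\subsection{Quoted results}

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{Li}}]\label{qLi}
If $\G$ is a building set, then $Y_\G$ is nonsingular and its boundary is a simple normal crossing divisor. If every $\G_i$ is a building set, then all centers $\widetilde G_i$ are nonsingular and $Y_N\cong Y_\G$ over $Y$.
\end{thm}

The proofs in \cite{Li} assume that the $G_A$ are connected. The assertions are local on $Y$. Near a given point this assumption is met after removing the strata that miss the point.

\begin{thm}[{\cite[Lemma 3.2]{CH}}]\label{qCH}
Let $Q_1,\dots,Q_d$ be nonzero ideals of $k[V]$ generated by linear forms, not necessarily distinct. Then
$$Q_1\cdots Q_d=\bigcap_{\emptyset\ne B\subseteq[d]}\Big(\sum_{j\in B}Q_j\Big)^{|B|}.$$
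\end{thm}

By \cite[Theorem 1.1]{BLi}, every multidegree of the variety $F\subseteq\prod\P_i$ of \S\ref{s:linear} is $0$ or $1$. So Brion's theorem on multiplicity-free subvarieties \cite[Theorem 1]{Br} applies to $F$, in any characteristic. It gives the following.

\begin{thm}\label{qBr}
The variety $F$ is normal and Cohen--Macaulay, and $H^q(F,\O(a))=0$ for all $q>0$ and $a\in\mathbb N^N$.
\end{thm}

\subsection{Proofs of the statements in \S\ref{s:linear}}

\begin{proof}[Proof of Lemma \ref{points}]
The conditions in (i) and (ii) are closed, and they hold on the image and on the graph of $\varphi$. So they are necessary.

For sufficiency we use induction on $N$, the case $N=0$ being trivial. Let $p$ satisfy the condition in (i). It is enough to show that $(v,p)\in M$ for general $v\in L_p$. Since $H_{[N]}\ne W_{[N]}$, the set $B=\{i:W_i\subseteq v^\perp\}$ is a proper subset of $[N]$. For $i\notin B$ we have $H_i=W_i\cap v^\perp$. For $w\in V^\circ$,
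\begin{equation}\label{limit}
\lim_{s\to0}\varphi(v+sw)=\big((W_i\cap v^\perp)_{i\notin B},\ \varphi_B(w)\big).
\end{equation}
So $M$ contains $\{v\}\times\{(H_i)_{i\notin B}\}\times F_B$. By induction this set contains $(v,p)$.

For (iii), we may assume that $A=[N]$ and $V=W_A^*$. If $A$ is not tight at $p\in F$, then $\dim L_p\ge2$, and any plane in $L_p$ is a secant. Conversely, let $\Lambda$ be a secant. Take a general $v\in\Lambda$, put $B=\{i:W_i\subseteq v^\perp\}$, and let $p\in F$ be the limit \eqref{limit}. For each $i$, the image of $\Lambda$ in $W_i^*$ is spanned by the image of $v$. So $\Lambda$ annihilates every $H_i$, and $A$ is not tight at $p$.
\end{proof}

\begin{proof}[Proof of Definition-Lemma \ref{tops}]
Let $A$ and $B$ be tight with $i\in t(A)\cap t(B)$, and put $C=A\cup B$. Since $W_A=H_A+W_i$ and $W_B=H_B+W_i$, we have $W_C=H_C+W_i$. By Lemma \ref{points}(i), $C$ is tight. The natural maps identify $W_i/H_i$ with each of $W_A/H_A$, $W_B/H_B$ and $W_C/H_C$. Hence $t(C)=t(A)\cup t(B)$.

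The set $\{i\}$ is tight with $t(\{i\})=\{i\}$. So there is a largest tight set $A^i$ with $i\in t(A^i)$. Let $j\in t(A^i)$. Then $A^i\subseteq A^j$. The first paragraph gives $i\in t(A^j)$, so $A^i=A^j$. The remaining assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{TF}]
A tangent vector of $\prod\P_i$ at $p$ is a family $\xi$ of linear maps $\xi_i:H_i\to W_i/H_i$. For $A\in\T(p)$, put
$$E_A=\Hom(H_A/H_{A^-},\,W_A/H_A).$$
For $i\in t(A)$ we have $W_i/H_i=W_A/H_A$. So $\psi\in E_A$ defines a tangent vector, with $\xi_i=\psi|_{H_i}$ for $i\in t(A)$ and $\xi_i=0$ otherwise. The sets $t(A)$ are disjoint, so this embeds $\bigoplus_AE_A$ in the tangent space of $\prod\P_i$. We show that the image is $T_pF$.

Let $\xi\in T_pF$ and $A\in\T(p)$. The map of vector bundles $\bigoplus_{i\in A}H_i\to W_A$ is nowhere surjective on the variety $F$, so its minors of size $\dim W_A$ vanish on $F$. At $p$ its cokernel has dimension exactly $1$. Hence its derivative along $\xi$ sends the kernel into the image. In other words,
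$$\textstyle\sum\xi_i:\ \bigoplus_{i\in A}H_i\to W_A/H_A$$
factors through $H_A$. It vanishes on $H_i$ for $i\in A^-$, since then $W_i\subseteq H_A$. So it defines an element $\psi_A\in E_A$. As the sets $t(A)$ cover $[N]$, we have $\xi=\sum_A\psi_A$.

Conversely, let $\psi\in E_A$. Choose $x\in W_A\setminus H_A$, and use it to identify $W_A/H_A$ with $k$. The hyperplane
$$H(s)=\{h+s\psi(h)x:h\in H_A\}\subset W_A$$
contains $H_{A^-}$. Put $H_i(s)=H(s)\cap W_i$ for $i\in t(A)$, and $H_i(s)=H_i$ otherwise. For $s$ near $0$, this defines a curve in $\prod\P_i$ through $p$ with tangent vector $\psi$. By semicontinuity, $H_A(s)=H(s)$ for $s$ near $0$.

It remains to check that the curve lies in $F$. Suppose that $H_B(s)=W_B$ for some nonempty $B$. Then $B$ meets $t(A)$, since $p\in F$. So $C=A\cup B$ satisfies
$$H_C(s)=H(s)+W_B=W_C.$$
On the other hand, $H_C(s)\subseteq H_C+kx$. Thus $C$ is tight at $p$ and $x\notin H_C$. For $i\in t(A)$ we have $x\in H_A+W_i$, so $i\in t(C)$. The maximality of $A$ now gives $C=A$. Then $H(s)=W_A$, which is absurd. By Lemma \ref{points}(i), the curve lies in $F$.
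\end{proof}

\begin{thebibliography}{GGG}

\bibitem[Br]{Br} M. Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. \textbf{331} (2003), 13--23.

\bibitem[BC]{BC} W. Bruns and A. Conca, \emph{Linear resolutions of powers and products}, arXiv:1602.07996.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CH]{CH} A. Conca and J. Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. \textbf{54} (2003), 137--152.

\bibitem[CT]{CT} A. Conca and M. C. Tsakiris, \emph{Resolution of ideals associated to subspace arrangements}, arXiv:1910.01955.

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[FW]{FW} E. Faber and D. B. Westra, \emph{Blowups in tame monomial ideals}, arXiv:0905.4511.

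\bibitem[FM]{FM} W. Fulton and R. MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. \textbf{139} (1994), 183--225.

\bibitem[GGG]{GGG} P. Gallardo, J. Gonz\'alez-Anaya and J. L. Gonz\'alez, \emph{The Chow ring of a wonderful compactification}, arXiv:2611.07507.

\bibitem[Go]{Go} A. Gootjes-Dreesbach, \emph{Wonderful blow-ups of weighted building sets and configuration spaces of filtered manifolds}, arXiv:2504.11176.

\bibitem[IMU]{IMU} A. Ito, M. Miura and K. Ueda, \emph{Projective reconstruction in algebraic vision}, arXiv:1710.06205.

\bibitem[La]{La} M. Larson, \emph{$F$-rationality of multiplicity-free subvarieties}, arXiv:2608.16999.

\bibitem[BLi]{BLi} B. Li, \emph{Images of rational maps of projective spaces}, Int. Math. Res. Not. (2018); arXiv:1310.8453.

\bibitem[Li]{Li} L. Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. \textbf{58} (2009), 535--563.

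\bibitem[Lo]{Lo} L. Lov\'asz, \emph{Flats in matroids and geometric graphs}, Combinatorial Surveys, Academic Press, 1977, 45--86.

\bibitem[Ry]{Ry} F. Rydell, \emph{Projections of higher dimensional subspaces and generalized multiview varieties}, arXiv:2309.10262.

\bibitem[THP]{THP} M. Trager, M. Hebert and J. Ponce, \emph{The joint image handbook}, Proc. IEEE International Conference on Computer Vision, 2015.

\end{thebibliography}

\end{document}
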